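\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\newcommand{\bigO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title{Critical Muttalib--Borodin ensembles with real parameter\\
and a Riemann--Hilbert problem with shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Muttalib--Borodin ensembles with weight $x^\alpha e^{-NV(x)}$,
$\alpha>-1$, and with an arbitrary real parameter $\theta>0$, when the
limiting density lives on one interval $[0,b]$ and loses its hard edge
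singularity at the origin. We list the exponents that the density can have
there, and prove that for each of them the correlation kernel has a universal
double scaling limit. The first case is the transition from a hard to a soft
edge, which had been treated for integer $\theta$. The limit is given by a
Riemann--Hilbert problem whose jump condition links the points $x$ and
$x^\theta$. We prove that this problem is solvable for all real values of the
scaling parameter, through a vanishing lemma based on counting zeros. We also
obtain the limits of the biorthogonal polynomials.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Muttalib--Borodin ensembles}

Let $\theta>0$, $\alpha>-1$, $N>0$ and $n\in\mathbb N$. The Muttalib--Borodin
ensemble \cite{Mu,Bo} is the probability density
\begin{equation}\label{MB}
 \frac1{Z_{n,N}}\prod_{i<j}(x_j-x_i)(x_j^\theta-x_i^\theta)\prod_{j=1}^n w(x_j),
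 \qquad w(x)=x^\alpha e^{-NV(x)},
\end{equation}
on $(0,\infty)^n$. It was proposed as a model for disordered conductors, and
for linear $V$ it describes singular values of triangular random matrices
\cite{Ch,FW}. We take
\begin{equation}\label{V}
 V(x)=V_1(x)+V_2(x^\theta),\qquad \lim_{x\to\infty}V(x)/\log x=+\infty,
\end{equation}
with $V_1,V_2$ real analytic on $[0,\infty)$ and $V_1(0)=V_2(0)=0$. The usual
choice is $V_2=0$. The larger class (\ref{V}) is preserved by the substitution
$x\mapsto x^\theta$, which turns $\theta$ into $1/\theta$. Three constants
will appear throughout:
\[
 \gamma=\frac\theta{\theta+1},\qquad \beta=\frac\pi{\theta+1},\qquad
 \rho=\frac{\alpha+1}{\theta+1}.
\]

Let $p_j,q_j$ be real polynomials of degree $j$ with
$\int_0^\infty p_i(x)q_j(x^\theta)w(x)\,dx=\delta_{ij}$. Then (\ref{MB}) is
determinantal with kernel
\begin{equation}\label{K}
 K_{n,N}(x,y)=x^\alpha e^{-NV_1(x)-NV_2(y^\theta)}\sum_{j=0}^{n-1}p_j(x)q_j(y^\theta).
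\end{equation}
As $n,N\to\infty$ with $n/N\to1$, the points are distributed according to the
probability measure $\mu_V$ on $[0,\infty)$ that minimizes
\[
 \frac12\iint\log\frac1{|x-y|\,|x^\theta-y^\theta|}\,d\mu(x)d\mu(y)+\int V\,d\mu,
\]
see \cite{ESS,CR}. At a regular hard edge its density $\psi_V$ behaves like
$x^{\gamma-1}$. For linear $V$, Borodin \cite{Bo} found the limit of (\ref{K})
at such an edge in terms of Wright's generalized Bessel functions. Universality
of this limit was proved for $\theta=1/2$ in \cite{KM}, for $1/\theta\in\mathbb N$
in \cite{Mo}, for $\theta\in\mathbb N$ in \cite{WZ}, and for real $\theta$ by
Wang \cite{W}.

\subsection{Critical cases}

We call $V$ \emph{admissible} if the following conditions hold. The support of
$\mu_V$ is an interval $[0,b]$. Its density is continuous and positive on
$(0,b)$, and $\psi_V(x)/\sqrt{b-x}$ has a finite positive limit at $b$. The
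function
\begin{equation}\label{EL}
 V(x)-\int\log\big(|x-y|\,|x^\theta-y^\theta|\big)\,d\mu_V(y)
\end{equation}
is constant on $(0,b]$ and strictly larger on $(b,\infty)$. No condition is
imposed on $\psi_V$ at the origin.

\begin{proposition}\label{prop:orders}
\begin{itemize}
\item[\rm(1)] If $V$ is admissible, there are $d>0$ and an integer $k\ge1$ with
$k\gamma\notin\mathbb Z$ such that
\begin{equation}\label{order}
 \psi_V(x)\sim\frac{k\gamma d}{\pi}\,x^{k\gamma-1},\qquad\text{as }x\to0+.
\end{equation}
After finitely many monomials have been moved between $V_1(x)$ and
$V_2(x^\theta)$, which is needed only for rational $\theta$, we also have
\begin{equation}\label{split}
 \int\log(1-z/x)\,d\mu_V(x)=V_1(z)+\bigO(|z|^{k\gamma}),\qquad\text{as }z\to0.
\end{equation}
\item[\rm(2)] Every $k\geq 1$ with $k\gamma\notin\mathbb Z$ occurs, with
polynomials $V_1$ and $V_2$.
\item[\rm(3)] If $\theta\notin\mathbb N$, the values of $k$ that occur with
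$V_2=0$ are those with $k<\theta+1$.
\end{itemize}
\end{proposition}

We call $k$ the \emph{order} of $V$. Moving monomials only conjugates the
kernel (\ref{K}), and from now on we assume (\ref{split}).

Order $1$ is the regular hard edge. For $\theta=1$ the next order is $k=3$, where
a soft edge meets the hard edge. The limit is then known \cite{CK2} to be
governed by the Hastings--McLeod solution of the general Painlev\'e II equation,
which Claeys, Kuijlaars and Vanlessen \cite{CKV} showed to have no real poles.
For $\theta\neq1$ the next order is $k=2$, with
exponent $(\theta-1)/(\theta+1)$. This transition was observed by Claeys and Romano
\cite{CR}; an example is $V(x)=\frac\theta2x^2-2x$ with $\theta>1$. Its double
scaling limit was found by Wang and Xu \cite{WX} for integers $\theta\ge2$, and
theirs is the result closest to ours. They use a matrix Riemann--Hilbert (RH)
problem of size $\theta+1$, whose solvability they prove by a vanishing lemma.
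That construction is tied to integer $\theta$. We treat every real $\theta>0$
and every order $k$.

\subsection{A model RH problem with shift}

Let $k\gamma\notin\mathbb Z$ and $s\in\mathbb R$, with the convention that $s=0$
if $k=1$. For $y\ge0$ put
\begin{equation}\label{P}
 P(v)=\frac{v^k}{\sin k\beta}+\frac{sv}{\sin\beta},\qquad
 S_y(\xi)=\frac\theta\pi\,\frac{\xi}{\xi-y^\theta}.
\end{equation}

\subsubsection*{RH problem for $(f,g)$:}
\begin{itemize}
\item[(a)] $f$ is entire, and $g$ is analytic in $\mathbb C\setminus[0,\infty)$
with continuous boundary values $g_\pm$ from above and below. Both functions are real on
$(-\infty,0)$.
\item[(b)] $g_+(x^\theta)-g_-(x^\theta)=2i\,x^{\alpha+1}f(x)$ for $x>0$.
\item[(c)] As $z,\xi\to\infty$, uniformly in all directions and with principal powers,
\[
 f(z)\,e^{P(-(-z)^\gamma)}=\bigO(|z|^{-\rho}),\qquad
 \big(g(\xi)+S_y(\xi)\big)e^{P((-\xi)^{1-\gamma})}=\bigO(|\xi|^{\rho}).
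\]
\item[(d)] $g(\xi)\to0$ as $\xi\to0$.
\end{itemize}

\begin{theorem}\label{thm:solv}
For all $\theta>0$, $\alpha>-1$, and all $k,s,y$ as above, this RH problem has
exactly one solution.
\end{theorem}

We write $f(z;y,s)$ for the first component of the solution.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $\theta>0$, $\alpha>-1$, and let $V$ be admissible of order $k$. Let
$n,N\to\infty$ with $n/N\to1$ and $n^{1-1/k}(n/N-1)\to L\in\mathbb R$. With $d$
as in {\rm(\ref{order})}, set
\begin{equation}\label{s}
 \eps_n=(dn)^{-1/(k\gamma)},\qquad
 s=\frac{(\theta+1)\sin\beta}{(\theta b)^\gamma\,d^{1/k}}\,L .
\end{equation}
Then
\begin{equation}\label{limit}
 \lim\ \eps_nK_{n,N}(\eps_nx,\eps_ny)=x^\alpha f(x;y,s).
\end{equation}
After division by $x^\alpha$, the convergence is uniform for $x,y$ in bounded
subsets of $(0,\infty)$.
\end{theorem}

\begin{remark}
The limit depends on $V$ only through $k$ and $s$. By Hadamard's inequality the
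Fredholm series converge as well. Hence the probability that $(0,\eps_nr)$
contains no point tends to the Fredholm determinant of the limiting kernel on $(0,r)$.
\end{remark}

\begin{remark}
Linear $V$ has order $1$, so for $k=1$ the limit is a dilation of Borodin's
kernel, and we recover the hard edge universality of \cite{W}. In the cases of
\cite{CK2} and \cite{WX} it must likewise agree, up to dilation and conjugation,
with the kernels found there. To our knowledge the theorem is new for
$k=2$ when neither $\theta$ nor $1/\theta$ is an integer, and for all $k\ge3$ when
$\theta\ne1$.
\end{remark}

\subsection{Biorthogonal polynomials and dependence on $s$}

For the polynomials we replace (c) by the condition
\begin{itemize}
\item[(c$'$)] $f(z)e^{P(-(-z)^\gamma)}=\bigO(|z|^{\gamma-\rho})$ and
$g(\xi)e^{P((-\xi)^{1-\gamma})}=\bigO(|\xi|^{1-\gamma+\rho})$ at infinity.
\end{itemize}

\begin{theorem}\label{thm:pol}
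The problem {\rm(a), (b), (c$'$), (d)} has a unique solution with $f(0)=1$.
Its first component $E(z;s)$ has only positive and simple zeros. Let
$\widetilde E$ be the same function with $(\theta,\alpha+1)$ replaced by
$(1/\theta,(\alpha+1)/\theta)$.
\begin{itemize}
\item[\rm(1)] In the setting of Theorem {\rm\ref{thm:main}}, locally uniformly in $\mathbb C$,
\[
 e^{-NV_1(\eps_nz)}\frac{p_n(\eps_nz)}{p_n(0)}\to E(z;s),\qquad
 e^{-NV_2(\eps_n^\theta z)}\frac{q_n(\eps_n^\theta z)}{q_n(0)}\to\widetilde E(z;s).
\]
\item[\rm(2)] For $k\ge2$, the function $\kappa(s)=f(0;0,s)$ is continuous and
strictly increasing, and
\begin{equation}\label{integral}
 f(z;y,s_2)-f(z;y,s_1)=\int_{s_1}^{s_2}E(z;s)\widetilde E(y^\theta;s)\,d\kappa(s).
\end{equation}
\item[\rm(3)] For $k\geq2$ and $s\to+\infty$, the function
$s^{-(\alpha+1)/\gamma}f(s^{-1/\gamma}z;s^{-1/\gamma}y,s)$ tends locally
uniformly to the function $f(z;y,0)$ of order $1$.
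\end{itemize}
\end{theorem}

\begin{remark}
By part (2), different values of $s$ give different point processes. We do not
study the limit $s\to-\infty$, supports with several intervals, or differential
equations for $E$.
\end{remark}

\subsection{Method and outline}

The plan is taken from \cite{CKV}. A signed equilibrium measure, a device
introduced in \cite{CK1}, keeps the critical point in the support throughout the
transition. The local problem, including the singular factor $x^\alpha$, is then
controlled for every real $s$ by a vanishing lemma.

Three steps have to be done differently. First, the vanishing lemma of
\cite{CKV}, like those of \cite{DKMVZ,Z}, integrates a matrix solution against
its adjoint. Our problem is not a matrix problem, and we count sign changes
instead, as one does for functions of the second kind in rational approximation
\cite{NS}. Second, we build no parametrix at the origin. We show that the exact
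solution is bounded by its size at the microscopic scale, and the vanishing lemma
turns this bound into convergence. Third, the unknown is the kernel itself, so we
need neither a Christoffel--Darboux formula nor a summation over degrees. The
conformal map and the vector RH problem that we use come from \cite{CR}, the
reduction to a single scalar function from \cite{CW,WZ}, and the use of
$\dbar$-derivatives in place of jumps from \cite{MM}.

Section 2 contains the vanishing lemma. Section 3 constructs the signed measure
and proves Proposition \ref{prop:orders}. Section 4 is the steepest descent
analysis. The theorems are proved in Sections 5 and 6.

\section{The model problem and a vanishing lemma}

From here on $z$ lies on the Riemann surface of the logarithm, and
$\arg\bar z=-\arg z$. Boundary values on the real axis are taken from above.
The letters $c,C$ denote positive constants that may change from line to line.

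\subsection{Reduction to one function}

Let $(f,g)$ satisfy (a), (b), (d), and let $S$ be either $S_y$ or $0$. Define
\begin{equation}\label{FH}
\begin{aligned}
 F(z)&=z^\rho f(z)\,e^{P(e^{i\beta}z^\gamma)},&&0\le\arg z\le\pi,\\
 H(z)&=z^{-\theta\rho}(g+S)(z^\theta)\,e^{P(e^{-i\beta}z^\gamma)},&&0\le\arg z\le\pi/\theta.
\end{aligned}
\end{equation}
Condition (c) says that $F$ and $H$, with $S=S_y$, are bounded at infinity. For
$\ell=0,1$, let $\mathcal S_\ell$ be the real vector space of pairs for which
$F,H=\bigO(|z|^{\ell\gamma})$ with $S=0$. Thus $\mathcal S_0$ consists of the
solutions of the homogeneous problem, and $\mathcal S_1$ corresponds to (c$'$).

Put $\varphi(z)=P(e^{i\beta}z^\gamma)-P(e^{-i\beta}z^\gamma)=2i(z^{k\gamma}+sz^\gamma)$.
Since $(\theta+1)\rho=\alpha+1$, condition (b) becomes
\begin{equation}\label{jump}
 \Im\big(e^{\varphi/2}H\big)=e^{-\varphi/2}F\qquad\text{on }(y,\infty).
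\end{equation}
Fix $0<\tau_0<\min\{1,\,\pi/\theta,\,\pi/(5k\gamma)\}$. For some $r_0$ we have
\begin{equation}\label{decay}
 \Re\varphi(z)\le-c|z|^\gamma\arg z,\qquad |z|\ge r_0,\quad 0\le\arg z\le\tau_0.
\end{equation}
Let $\chi_0$ be smooth with values in $[0,1]$, equal to $1$ on $[0,\frac12]$ and
to $0$ on $[1,\infty)$. With $\chi(z)=\chi_0(\arg z/\tau_0)$, set
\begin{equation}\label{Phi}
 \Phi(z)=\begin{cases}
 F(z)+\frac i2\chi(z)e^{\varphi(z)}H(z),&0<\arg z\le\pi,\\[1ex]
 \frac i2\overline{H(\bar z)},&-\pi/\theta\le\arg z<0.
 \end{cases}
\end{equation}
As $\varphi$ is imaginary on the positive axis, (\ref{jump}) says that the two
formulas agree there. So $\Phi$ is analytic across $(y,\infty)$. Moreover,
\begin{equation}\label{phases}
 \Phi\in e^{i\pi\rho}\mathbb R\ \text{ for }\arg z=\pi,\qquad
 \Phi\in ie^{i\pi\rho}\mathbb R\ \text{ for }\arg z=-\pi/\theta.
\end{equation}
The variable $v=e^{i\beta}z^\gamma$ maps the sector $-\pi/\theta<\arg z<\pi$ onto
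the upper half-plane $\mathbb C_+$. By (\ref{phases}), the function
$R(v)=ie^{-i\pi\rho}v^{-1/2}\Phi(z)$ is real for real $v$. We extend it by
$R(\bar v)=\overline{R(v)}$. It is smooth for large $|v|$, and analytic where
$\chi$ is locally constant. From (\ref{decay}) and $|H(z)|=2|\Phi(\bar z)|$ we get
\begin{equation}\label{dbar}
 |\dbar R(v)|\le C\,\frac{e^{-c|v|}}{|v|}\max_{|v'|=|v|}|R(v')|.
\end{equation}

\begin{lemma}\label{lem:max}
There is an absolute constant $C_0$ such that every $C^1$ function $u$ on
$\{|v|\ge r\}$ with $u=\bigO(|v|^{-1/2})$ satisfies
\[
 \sup_{|v|\ge r}|v|^{1/2}|u|\le\max_{|v|=r}|v|^{1/2}|u|+C_0\sup_{|v|\ge r}|v|^{3/2}|\dbar u|.
\]
\end{lemma}

\begin{proof}
Let $D$ be the last supremum, which we may assume finite, and put
\begin{equation}\label{pompeiu}
 u_1(v)=\frac1\pi\iint_{|v'|>r}\frac{\dbar u(v')}{v-v'}\,d^2v'.
\end{equation}
By scaling, $\iint_{\mathbb C}|v'|^{-3/2}|v-v'|^{-1}d^2v'$ is a finite multiple
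of $|v|^{-1/2}$. Hence $|u_1|\le\frac12C_0D|v|^{-1/2}$. The function $v(u-u_1)^2$ is
analytic and bounded for $|v|>r$, and continuous up to the circle. The maximum
principle gives the claim.
\end{proof}

\begin{lemma}\label{lem:lead}
If $F,H=\bigO(|z|^{\ell\gamma})$ and $H\not\equiv0$, then there are an integer
$j\le\ell-1$ and a constant $C_1\ne0$ such that
$\Phi(z)=C_1z^{\gamma(j+1/2)}(1+o(1))$, uniformly as $z\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $R=\bigO(|v|^{j+1/2})$, which holds for $j=\ell-1$. Take
$u=v^{-j}R$. By (\ref{dbar}), the transform (\ref{pompeiu}) is
$\bigO(|v|^{-1/2})$. So $u-u_1$ is analytic and $\bigO(|v|^{1/2})$, hence regular
at infinity. Therefore $R=C'v^j+\bigO(|v|^{j-1/2})$. If $C'\ne0$ we are done, and
otherwise we repeat the argument with $j-1$.

If this never stops, Lemma \ref{lem:max} applies to $v^mR$ for every
$m\in\mathbb N$. By (\ref{dbar}) there is an $r$, independent of $m$, for which
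the last term in that lemma is at most half the left side. Then
$|R(v)|\le2(r/|v|)^{m+1/2}\max_{|v'|=r}|R(v')|$ for all $m$. So $R=0$ for $|v|>r$,
which contradicts $H\not\equiv0$.
\end{proof}

\subsection{Vanishing lemma}

\begin{proposition}[vanishing lemma]\label{prop:van}
We have $\mathcal S_0=\{0\}$. If $(f,g)$ is a nonzero element of $\mathcal S_1$,
then all zeros of $f$ are positive and simple. In particular $f(0)\neq0$, and
$\dim\mathcal S_1\le1$.
\end{proposition}

\begin{proof}
Let $(f,g)\in\mathcal S_\ell$ be nonzero. Then $g\not\equiv0$ by (b), and Lemma
\ref{lem:lead} provides an exponent $j\le\ell-1$.

\emph{Step 1: choice of a radius.} For large $|z|$, (\ref{Phi}) gives
\[
 F=\Phi\,(1+Q),\qquad Q(z)=\chi(z)e^{\varphi(z)}\,\overline{\Phi(\bar z)}/\Phi(z).
\]
The last quotient tends to a constant of modulus one. On the positive axis
$|Q|=1$ and $\arg Q\to+\infty$. So there are arbitrarily large $r$ with $Q(r)=1$,
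and we let $r\to\infty$ through such values. For them $e^{\varphi}H=iF\neq0$ at $r$,
which means that
\begin{equation}\label{imag}
 g(r^\theta)=ir^{\alpha+1}f(r)\ \text{ is purely imaginary and nonzero.}
\end{equation}
For $z=re^{i\tau}$ with $0\le\tau\le\tau_0$, the derivative
$d\varphi/d\tau=-2k\gamma z^{k\gamma}(1+o(1))$ lies in the convex cone
$\{\lambda:|\Im\lambda|\le-\Re\lambda\}$. Hence so does $\varphi(z)-\varphi(r)$. On
this cone $|e^\lambda|\le1$ and $\Re e^\lambda\ge-e^{-\pi/2}$. Since
$Q(z)=\chi e^{\varphi(z)-\varphi(r)}(1+o(1))$, we get $\Re(1+Q)>0$ on the upper
half of the circle $|z|=r$. At both of its ends $1+Q$ is positive.

\emph{Step 2: the large semicircles.} Let $\Delta_f$ and $\Delta_g$ be the
increments of $\arg f$ and $\arg g$ along the counterclockwise upper semicircles
of radii $r$ and $r^\theta$. Put $\Theta=r^{k\gamma}+sr^\gamma$. Step 1, Lemma
\ref{lem:lead} and (\ref{FH}) give
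\[
 \Delta_f=\pi\gamma(j+\tfrac12)-\pi\rho+\Theta+o(1),\qquad
 \Delta_g=\pi(1-\gamma)(j+\tfrac12)+\pi\rho-\Theta+o(1).
\]
Since $f$ is real on the real line, $\Delta_f=\pi Z$, where $Z$ is the number of
zeros of $f$ in $|z|<r$, with multiplicity. Adding, we find
\begin{equation}\label{sum}
 \Delta_g=\pi(j+\tfrac12-Z)+o(1).
\end{equation}

\emph{Step 3: the diameter.} Let $Z_+$ be the number of distinct zeros of $f$ in
$(0,r)$. By (b), $g$ is real at exactly $Z_++1$ points of $[0,r^\theta]$, one of
which is $0$. On the negative axis $g$ is real, nonconstant, and tends to $0$ at
the origin. So we can choose $\xi_0\in(-r^\theta,0)$ such that $g(\xi_0)$ differs
from those $Z_++1$ values and is as small as we like.

We apply the argument principle to $g-g(\xi_0)$ in the upper half-disk of radius
$r^\theta$, passing above the zeros on the negative axis. There are finitely many
of these and $\xi_0$ is one, so $[-r^\theta,0]$ contributes at most $-\pi$. On
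$[0,r^\theta]$ there is no zero. Each of the $Z_+$ intervals between
consecutive real values contributes at most $\pi$, and by (\ref{imag}) the last
interval contributes at most $\pi/2+o(1)$. The semicircle contributes
$\Delta_g+o(1)$. The total is nonnegative, so (\ref{sum}) yields
\[
 0\le-1+(Z_++\tfrac12)+(j+\tfrac12-Z)+o(1).
\]
Thus $0\le Z-Z_+\le j\le\ell-1$ for arbitrarily large $r$. This is impossible for
$\ell=0$. For $\ell=1$ it gives $Z=Z_+$.
\end{proof}

\subsection{From the vanishing lemma to solvability}

Fix $\ell\in\{0,1\}$ and a sequence $y_n\to y$ in $[0,\infty)$. Let $(f_n,g_n)$
satisfy (a), (b), (d) in disks around $0$ whose radii tend to infinity, and let
$P_n\to P$ locally uniformly. Define $F_n,H_n$ by (\ref{FH}), with $P_n$ in place
of $P$ and $S=(1-\ell)S_{y_n}$. Put
$m_n(r)=\max_{|z|=r}|F_n|+\max_{|z|=r}|H_n|$.

\begin{proposition}\label{prop:stab}
Suppose there are $C$ and $r_2\ge r_1>y$ such that, for every $r\ge r_2$ and all
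large $n$,
\begin{equation}\label{apriori}
 m_n(r)\le C\,r^{\ell\gamma}\max_{r_1\le r'\le r_2}m_n(r').
\end{equation}
If $\ell=0$, then the problem {\rm(a)--(d)} has a unique solution $(f,g)$, and
$f_n\to f$. If $\ell=1$ and $f_n\not\equiv0$, then $\mathcal S_1$ contains a
unique pair with $f(0)=1$, and $f_n/f_n(0)\to f$. Both limits are locally uniform.
\end{proposition}

\begin{proof}
Let $M_n=\max_{|z|\le r_2}|f_n|+\sup_{|\xi|\le r_2^\theta}|g_n|$, and let
$(\hat f_n,\hat g_n)=(f_n,g_n)/(M_n+1-\ell)$. By (\ref{apriori}), these functions
are bounded on the circles $|z|=r$ and $|\xi|=r^\theta$, for each $r\ge r_2$. So
$\hat f_n$ converges locally uniformly along a subsequence. For $\Im\xi\ge0$ and
$|\xi|\le r^\theta$, consider
\[
 h_n(\xi)=\frac{\theta\xi}\pi\int_0^{2r}\frac{x^\alpha\hat f_n(x)}{x^\theta-\xi}\,dx .
\]
We bend the path downwards, so that it leaves $0$ at a small negative angle.
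Then $|x^\theta-\xi|\ge c(|x|^\theta+|\xi|)$ on it. Hence $h_n$ is continuous,
$h_n(0)=0$, and $h_n$ converges uniformly along the subsequence. The difference
$\hat g_n-h_n$ is real on the diameter, so it extends analytically to
$|\xi|<r^\theta$, and it is bounded on the boundary. Along a further subsequence,
$\hat g_n$ therefore converges uniformly on bounded subsets of
$\overline{\mathbb C_+}$. The limit pair satisfies (a), (b), (d), and it inherits
the growth bound from (\ref{apriori}).

Let $\ell=0$. If $M_n\to\infty$ along a subsequence, then the term $S_{y_n}$
disappears in the limit, and we obtain a nonzero element of $\mathcal S_0$.
Proposition \ref{prop:van} excludes this. So $M_n$ is bounded, and every
subsequence of $(f_n,g_n)$ has a limit point that solves (a)--(d). Two solutions
differ by an element of $\mathcal S_0$, so they coincide.

Let $\ell=1$. Every limit point of $(\hat f_n,\hat g_n)$ is a nonzero element of
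$\mathcal S_1$, and the claim follows from the last part of Proposition
\ref{prop:van}.
\end{proof}

\section{Signed equilibrium measures and the proof of Proposition \ref{prop:orders}}

\subsection{Conformal map}

For $a>0$ and $\zeta\in\mathbb C_+$ let, as in \cite{CR},
\begin{equation}\label{J}
 J(\zeta)=\theta a\Big(\frac\zeta{\theta+1}\Big)^{1/\gamma}(\zeta-1)^{-1/\theta},
 \qquad \frac{J'}J=\frac{\zeta-\zeta_0}{\zeta(\zeta-1)},\qquad\zeta_0=\frac1\gamma .
\end{equation}
Then $J(\zeta_0)=a$, and $\log J$ is a Schwarz--Christoffel map onto a slit strip.
So $J$ maps $\mathbb C_+$ conformally onto
$\{-\pi/\theta<\arg z<\pi\}\setminus[a,\infty)$. The intervals $(-\infty,0)$ and
$(0,1)$ go to the rays $\arg z=\pi$ and $\arg z=-\pi/\theta$. The intervals
$(1,\zeta_0)$ and $(\zeta_0,\infty)$ go to the lower and the upper side of the slit.
The preimage $\zeta(x)$ of $x\in(0,a)$ runs through the arc
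\begin{equation}\label{arc}
 \zeta=\frac{\sin(\theta+1)\tau}{\sin\theta\tau}\,e^{i\tau},\qquad0<\tau<\beta .
\end{equation}
This arc and its mirror image form a closed curve $\Gamma$ through $0$ and
$\zeta_0$, with exterior $D_e$ and interior $D_i$. By reflection, $J$ maps $D_e$
conformally onto $\mathbb C\setminus[0,a]$, and $\widetilde J=J^\theta$ maps $D_i$
conformally onto $\overline{\mathbb C}\setminus[0,a^\theta]$, with a pole at $1$.
Finally,
\begin{equation}\label{v}
 v=e^{i\beta}J(\zeta)^\gamma=\frac{(\theta a)^\gamma}{\theta+1}\,\zeta(1-\zeta)^{\gamma-1}
\end{equation}
is a local coordinate at $\zeta=0$, real for real $\zeta$.

\subsection{Signed measures}

Put $U_1(z)=zV_1'(z)$ and $U_2(\xi)=\theta\xi V_2'(\xi)$. Suppose that $A$ is
analytic near $\Gamma$, that $A(\bar\zeta)=\overline{A(\zeta)}$ and $A(0)=0$, and that
\begin{equation}\label{AB}
 B=U_1(J)-A\ \text{ extends to }D_e\cup\{\infty\},\qquad
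 \widetilde B=U_2(\widetilde J)+A\ \text{ extends to }D_i,
\end{equation}
both analytically. Let $\sigma$ be the signed measure on $[0,a]$ with density
$\psi(x)=\frac1{\pi x}\Im A(\zeta(x))$. For $z$ and $\xi$ in
$\overline{\mathbb C_+}$, define
\[
 G(z)=\int\log(1-z/x)\,d\sigma(x),\qquad
 \widetilde G(\xi)=\int\log(1-\xi/x^\theta)\,d\sigma(x).
\]
As a function of $z=J(\zeta)$, the quotient $B/z$ is analytic off $[0,a]$. It
vanishes at infinity, it is $\bigO(|z|^{\gamma-1})$ at $0$, and its imaginary
part on $(0,a)$ is $-\pi\psi$. So it is the Cauchy transform of $\sigma$. The
same reasoning applies to $\widetilde B/(\theta\xi)$ and the image of $\sigma$
under $x\mapsto x^\theta$. Thus
\begin{equation}\label{GB}
 zG'(z)=B(\zeta)\ \text{ for }z=J(\zeta),\qquad
 \theta\xi\widetilde G'(\xi)=\widetilde B(\zeta)\ \text{ for }\xi=\widetilde J(\zeta),
\end{equation}
and $\sigma$ has mass $B(\infty)$. It follows that
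$\phi(z)=V(z)-G(z)-\widetilde G(z^\theta)$ satisfies
\begin{equation}\label{phiA}
 z\phi'(z)=A(\zeta_e)-A(\zeta_i),
\end{equation}
where $\zeta_e\in D_e$ and $\zeta_i\in D_i$ are the preimages of $z$ and
$z^\theta$. On $(0,a)$ these points are conjugate, so
$\phi(x)=2\pi i\,\sigma([0,x])$. In particular $\Re\phi=0$, which says that
(\ref{EL}) is constant on $(0,a)$ when $\mu_V$ is replaced by $\sigma$.

Define a convergent real power series $\Pi(v)=\sum_{j\ge1}c_jv^j$ by
$\gamma v\Pi'(v)=A(\zeta)$, with $v$ as in (\ref{v}). Integrating (\ref{GB}), we
get near the origin
\begin{align}
 &G(z)=V_1(z)-\Pi(e^{i\beta}z^\gamma),\qquad
 \widetilde G(\xi)=V_2(\xi)+\Pi(e^{-i\beta}\xi^{1-\gamma}),\label{Gloc}\\
 &\phi(z)=2i\sum_{j\ge1}c_j\sin(j\beta)\,z^{j\gamma}.\label{philoc}
\end{align}

A function $A=A_a$ with these properties exists. Let $\Gamma_e\subset D_e$ and
$\Gamma_i\subset D_i$ be the preimages of thin ellipses around $[0,a]$ and
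$[0,a^\theta]$, oriented counterclockwise. Between these curves, take
\[
 A_a(\zeta)=\frac1{2\pi i}\oint_{\Gamma_e}\frac{U_1(J(\eta))}{\eta-\zeta}\,d\eta
 +\frac1{2\pi i}\oint_{\Gamma_i}\frac{U_2(\widetilde J(\eta))}{\eta-\zeta}\,d\eta+\text{const},
\]
with the constant fixed by $A_a(0)=0$. The Plemelj formula gives (\ref{AB}), and
$A_a$ is analytic in $a$. We write $\sigma_a$ for the corresponding measure and
$M(a)$ for its mass.

\begin{lemma}\label{lem:eq}
If $V$ is admissible, then $\sigma_b=\mu_V$, $A_b'(\zeta_0)>0$ and $M'(b)>0$.
If in addition $A_b'(0)=0$, then $\partial_aA_a'(0)|_{a=b}=\gamma M'(b)$.
\end{lemma}

\begin{proof}
The derivation of (\ref{GB}) also works for $V=0$ and $A=\zeta/(\zeta_0-\zeta)$,
since the pole causes only an inverse square root singularity. With $a=b$ it
produces a measure $\sigma^0$ of mass one, with constant potential on $(0,b)$ and with a
density that is unbounded at $b$. The measure $\mu_V-\sigma_b-(1-M(b))\sigma^0$
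has mass zero, and its potential for the kernel
$\log(|x-y||x^\theta-y^\theta|)$ is constant on $(0,b)$. Hence its logarithmic
energy and that of its image under $x\mapsto x^\theta$ add up to zero. A
difference of two compactly supported measures of equal mass and finite energy
has positive logarithmic energy unless it vanishes \cite[Lemma I.1.8]{ST}. So our
measure vanishes. The behavior at $b$ forces $M(b)=1$, whence $\sigma_b=\mu_V$.
Since $\zeta(x)-\zeta_0\sim iC\sqrt{b-x}$, admissibility gives $A_b'(\zeta_0)>0$.

The operator $\mathcal D=a\partial_a-(J/J')\partial_\zeta$ annihilates $J$ and
$\widetilde J$. By (\ref{AB}), $\mathcal DA=-\mathcal DB=\mathcal D\widetilde B$
is therefore rational, with at most a simple pole at $\zeta_0$. It vanishes at $0$
and equals $-aM'(a)$ at infinity. So
\[
 a\,\partial_aA_a-\frac{\zeta(\zeta-1)}{\zeta-\zeta_0}A_a'=aM'(a)\frac{\zeta}{\zeta_0-\zeta}.
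\]
The residue at $\zeta_0$ gives $\theta aM'(a)=A_a'(\zeta_0)$. The linear term at
$0$ gives the last claim.
\end{proof}

\subsection{Proof of Proposition \ref{prop:orders}}

(1) Take $a=b$, and let $k$ be the first index with $d=c_k\sin k\beta\ne0$. It
exists and $d>0$, since $\phi'=2\pi i\psi_V$ and $\psi_V>0$. Then (\ref{philoc})
gives (\ref{order}). Note that $\sin j\beta=0$ exactly when $j\gamma$ is an
integer. For such $j$, the $j$-th terms of $\Pi$ in (\ref{Gloc}) are the
monomials $\pm c_jz^{j\gamma}$ and $\pm c_j\xi^{j(1-\gamma)}$, with equal signs.
Moving $\pm c_jx^{j\gamma}$ from $V_1(x)$ to $V_2(x^\theta)$ removes them. In this way we arrange that
\begin{equation}\label{cj}
 c_1=\dots=c_{k-1}=0,\qquad c_k=d/\sin k\beta,
\end{equation}
which by (\ref{Gloc}) is equivalent to (\ref{split}).

(2) Write $k=m(\theta+1)+k'$, with an integer $m\ge0$ and $0<k'<\theta+1$. Take
\[
 A(\zeta)=C\zeta^k(\zeta-1)^{-m}=C'\zeta^{k'}\widetilde J(\zeta)^m,\qquad C,C'>0 .
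\]
Choose real polynomials $U_1,U_2$ without constant term that cancel the principal
parts of $A$ at $\infty$ and $1$ in (\ref{AB}). They define $V_1$ and $V_2$. By
(\ref{arc}) we have $\psi>0$ on $(0,a)$, and $A'(\zeta_0)>0$ because
$\widetilde J'(\zeta_0)=0$. We choose $C$ so that $\sigma$ has mass one. For
$x>a$, formula (\ref{phiA}) reads
$x\phi'(x)=C'x^{m\theta}(\zeta_e^{k'}-\zeta_i^{k'})$, with $1<\zeta_i<\zeta_0<\zeta_e$.
This is positive and grows like a power of $x$. So (\ref{V}) holds, and $\sigma$
satisfies the variational conditions with strict inequality beyond $a$. By
convexity of the energy $\sigma=\mu_V$, and $V$ is admissible of order $k$.

(3) If $k<\theta+1$, then $m=0$ and $V_2=0$ in this example. Conversely, let
$V_2=0$. For small $\zeta>0$ we have $\xi=\widetilde J(\zeta)<0$, and (\ref{GB}) gives
\[
 A(\zeta)=\theta\int\frac{|\xi|}{|\xi|+x^\theta}\,d\mu_V(x)\ge c|\xi|\ge c\,\zeta^{\theta+1}.
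\]
So the first nonzero $c_j$ has $j\le\theta+1$. If $\theta\notin\mathbb N$, then
$j<\theta+1$, hence $\sin j\beta\ne0$ and $k=j$. \qed

\section{Steepest descent analysis}

We work in the setting of Theorem \ref{thm:main}, and write $t=n/N$ and
$\eps=\eps_n$. By Lemma \ref{lem:eq} there is an analytic function $b_t$, with
$b_1=b$ and $M(b_t)=t$. From now on $J,\sigma,G,\widetilde G,\phi$ and $\Pi$
belong to $a=b_t$. Thus $N\sigma$ has mass $n$. Its density may be negative near $0$.

The coefficients $c_j(t)$ are analytic in $t$ and satisfy (\ref{cj}) at $t=1$.
For $k\ge2$, Lemma \ref{lem:eq} and (\ref{v}) give
$c_1'(1)=(\theta+1)(\theta b)^{-\gamma}$. With (\ref{s}) it follows that
\begin{equation}\label{Pn}
 P_n(v):=N\Pi(\eps^\gamma v)\to P(v),\qquad\text{locally uniformly in }\mathbb C.
\end{equation}
Our aim is the estimate (\ref{apriori}).

\subsection{RH problem for the kernel and the polynomials}

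Let $\ell\in\{0,1\}$ and $y_n\to y$, and put $x_n=\eps y_n$. Define a polynomial
$Y_1$ and a signed measure $\lambda$ by
\begin{align*}
 \ell=0:&\quad Y_1=e^{-NV_2(x_n^\theta)}\sum_{j<n}q_j(x_n^\theta)\,p_j,
 &&d\lambda=Y_1w\,dx-e^{-NV_2(x_n^\theta)}\delta_{x_n},\\
 \ell=1:&\quad Y_1=p_n,&&d\lambda=Y_1w\,dx,
\end{align*}
and let
\[
 Y_2(\xi)=\frac{\theta\xi}\pi\int\frac{d\lambda(x)}{x^\theta-\xi}.
\]
In both cases $\int x^{j\theta}d\lambda=0$ for $j=0,\dots,n-1$. Therefore
\begin{equation}\label{Y}
 \deg Y_1\le n-1+\ell,\qquad |Y_2(\xi)|\le C_n\frac{|\xi|^{1-n}}{|\Im\xi|},\qquad
 \Im Y_2(x^\theta)=xw(x)Y_1(x)\quad(x\ne x_n).
\end{equation}
Only constants written $C_n$ may depend on $n$. The rescaled functions
\begin{equation}\label{fn}
\begin{aligned}
 f_n(z)&=\eps^{\alpha+1}e^{-NV_1(\eps z)}Y_1(\eps z),\\
 g_n(\xi)&=e^{NV_2(\eps^\theta\xi)}Y_2(\eps^\theta\xi)-(1-\ell)S_{y_n}(\xi)
\end{aligned}
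\end{equation}
satisfy (a), (b), (d) in disks whose radii tend to infinity. Indeed, the point
mass and $S_{y_n}$ together contribute
$(e^{NV_2(\eps^\theta\xi)-NV_2(x_n^\theta)}-1)S_{y_n}(\xi)$, which is real analytic and
vanishes at $0$. The remaining integral is continuous up to the axis and vanishes at
$0$, as for $h_n$ in Section 2.3.

\subsection{First transformation: normalization}

Let $\varphi=N\phi$ and
\[
 F(z)=z^\rho Y_1(z)e^{-NG(z)},\qquad H(z)=z^{-\theta\rho}Y_2(z^\theta)e^{N\widetilde G(z^\theta)},
\]
in the same sectors as in (\ref{FH}). By (\ref{Gloc}), the functions $F_n,H_n$
of Section 2.3 that belong to (\ref{Pn}) and (\ref{fn}) are
\begin{equation}\label{scale}
 F_n(z)=\eps^{\theta\rho}F(\eps z),\qquad H_n(z)=\eps^{\theta\rho}H(\eps z).
\end{equation}
For $x>0$ the difference $\widetilde G(x^\theta)-G(x)$ is real. So (\ref{Y}) gives
\begin{equation}\label{jumpn}
 \Im\big(e^{\varphi/2}H\big)=e^{-\varphi/2}F\qquad\text{on }(x_n,\infty).
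\end{equation}

We need three properties of $\varphi$, for a small fixed $\delta>0$ and large $n$.
First, the right side of (\ref{phiA}) is an odd analytic function of
$\sqrt{z-b_t}$ near $b_t$, and $A'(\zeta_0)>0$. Hence
\begin{equation}\label{omega}
 \varphi(z)=2\pi in+\tfrac43\omega(z)^{3/2},\qquad|z-b_t|<6\delta,\quad\Im z\ge0,
\end{equation}
where $N^{-2/3}\omega$ is conformal, real and increasing on the real axis, zero at
$b_t$, and analytic in $t$. Second, the strict inequality for (\ref{EL}), the growth of
$V$, and continuity in $t$ give
\begin{equation}\label{tail}
 \Re\varphi(x)\ge cn\log(2+x),\qquad x\ge b_t+\delta.
\end{equation}
Third, let $\mathcal L\subset\overline{\mathbb C_+}$ be the triangle with base
$[0,b_t]$ and base angles $\tau_0$. If $\tau_0$ is small and $r_0$ is large, then
\begin{equation}\label{lens}
 \Re\varphi(z)\le-c\,|z/\eps|^\gamma\arg z,\qquad
 z\in\mathcal L,\quad|z|\ge r_0\eps,\quad|z-b_t|\ge\delta .
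\end{equation}
Indeed, for small $|z|$ the terms $j\ge k$ in (\ref{philoc}) contribute at most
$-c|z/\eps|^{k\gamma}\arg z$. The terms $j<k$, present only for $k\geq2$,
contribute $\bigO(|z/\eps|^\gamma\arg z)$, because $Nc_j(t)=\bigO(\eps^{-\gamma})$.
Away from $0$ we have $\phi'=2\pi i\psi$ on the axis with $\psi\ge c$. This gives
$\Re\varphi\le-cn\Im z$, and $\eps^{-\gamma}\le Cn$.

\subsection{Second transformation: passage to the $\zeta$-plane}

Define $\Phi$ by (\ref{Phi}), now with the cutoff
\[
 \chi(z)=\chi_0(\arg z/\tau_0)\,\chi_0(|\arg(b_t-z)|/\tau_0),
\]
which is supported in $\mathcal L$. By (\ref{jumpn}), $\Phi$ is analytic across
$(x_n,b_t)$. Put
\begin{equation}\label{R}
 R(\zeta)=(\zeta-1)^{-\rho}(1-\zeta_0/\zeta)^{1/2}\,\Phi(J(\zeta)),\qquad
 R(\bar\zeta)=\overline{R(\zeta)},\qquad\zeta\in\mathbb C_+ .
\end{equation}
The boundary values of $R$ are real on $(-\infty,0)$ and $(0,1)$, by
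(\ref{phases}). They are real on $(\zeta_0,\infty)$ as well, because
$N\Im G=-\pi n$ on $(b_t,\infty)$. So $R$ has a jump only on $[1,\zeta_0]$. There
$e^{\varphi/2}$ is real, and (\ref{jumpn}) gives
\begin{equation}\label{ImR}
 \Im R(\zeta)=\tfrac12(\zeta-1)^{-\rho}(\zeta_0/\zeta-1)^{1/2}e^{-\varphi(x)}F(x),
 \qquad x=J(\zeta)>b_t .
\end{equation}
From (\ref{Y}) we obtain
\begin{equation}\label{Rends}
 |R(\zeta)|\le C_n|\zeta|^{\ell-1}\ \text{ near }\infty,\qquad
 |R(\zeta)|\le C_n\frac{|\zeta-1|}{|\Im\zeta|}\ \text{ near }1.
\end{equation}

Let $\Delta_j$ be the neighborhood of $\zeta_0$ given by $|J(\zeta)-b_t|<j\delta$.
Let $\varrho=\Lambda\eps^\gamma$, where $\Lambda$ is a large constant to be chosen.
We require that $|\zeta|\ge\varrho/2$ implies $|J(\zeta)|>(r_0+y+1)\eps$. Set
\[
 \Omega=\{|\zeta|\ge\varrho/2,\ |\zeta-1|\ge\delta\}\setminus\Delta_1,\qquad
 \|R\|=\sup_\Omega|\zeta|^{1/2-\ell}|R(\zeta)|<\infty .
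\]
Let $\zeta\in\mathbb C_+\setminus\Delta_1$ with $|\zeta|\ge\varrho$ and
$z=J(\zeta)\in\mathcal L$. Define $\zeta^*\in\mathbb C_+$ by $J(\zeta^*)=\bar z$.
By (\ref{v}), $|\zeta^*/\zeta|\to1$ as $\zeta\to0$. So $\zeta^*\in\Omega$, and
\begin{equation}\label{Hbound}
 |H(z)|=2|\Phi(\bar z)|\le C|\zeta|^\ell\|R\| .
\end{equation}
At such points $|J'||\nabla\chi|\le C/|\zeta|$, and $\arg z\ge c$ wherever
$\nabla\chi\ne0$. Thus (\ref{lens}) yields
\begin{equation}\label{dbarn}
 |\zeta|^{3/2-\ell}|\dbar R(\zeta)|\le Ce^{-c\Lambda}\|R\|,\qquad
 |\zeta|\ge\varrho,\quad\zeta\notin\Delta_1\cup[1,\zeta_0],
\end{equation}
with $C,c$ independent of $\Lambda$.

\subsection{Parametrix near the endpoint}

This is the usual Airy construction \cite{DKMVZ}, written for our scalar function.

\begin{lemma}\label{lem:airy}
There is an analytic function $R^b$ in $\Delta_6$ with $|R-R^b|\le Cn^{-1}\|R\|$
on $\Delta_5\setminus\Delta_1$.
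\end{lemma}

\begin{proof}
Let $W=\Bi-i\Ai$. In the upper half of the disk $|z-b_t|<6\delta$, put
\begin{align*}
 &u=e^{-\frac23\omega^{3/2}}F,&& X_1=uW'(\omega)+h\Ai'(\omega),\\
 &h=e^{\frac23\omega^{3/2}}H,&& X_2=uW(\omega)+h\Ai(\omega).
\end{align*}
By (\ref{jumpn}) and (\ref{omega}), $\Im h=u$ on the diameter. So $X_1,X_2$ are
real there and extend analytically to the disk.

For $\delta\le|z-b_t|\le5\delta$ and $\Im z\ge0$, the asymptotics of Airy functions give,
up to errors $\bigO(1/n)$,
\begin{align*}
 \sqrt\pi\,\omega^{1/4}e^{-\frac23\omega^{3/2}}W(\omega)&=1,&
 2\sqrt\pi\,\omega^{1/4}e^{\frac23\omega^{3/2}}\Ai(\omega)&=1+i\chi e^\varphi,\\
 \sqrt\pi\,\omega^{-1/4}e^{-\frac23\omega^{3/2}}W'(\omega)&=1,&
 2\sqrt\pi\,\omega^{-1/4}e^{\frac23\omega^{3/2}}\Ai'(\omega)&=-1+i\chi e^\varphi .
\end{align*}
Here we used that $e^\varphi$ is exponentially small where $0<\chi<1$. In this
region $|F|+|H|\le C\|R\|$. Hence, up to errors $\bigO(\|R\|/n)$,
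\[
 \sqrt\pi\,\omega^{-1/4}X_1=\Phi-\tfrac12H,\qquad
 \sqrt\pi\,\omega^{1/4}X_2=\Phi+\tfrac12H .
\]
Let $\Phi^b=\frac{\sqrt\pi}2(\omega^{-1/4}X_1+\omega^{1/4}X_2)$, with
$0\le\arg\omega\le2\pi$. For this branch
$\omega(\bar z)^{\pm1/4}=\pm i\,\overline{\omega(z)^{\pm1/4}}$. With the same
error, we get $\Phi^b(z)=\Phi(z)$ and
$\Phi^b(\bar z)=\frac i2\overline{H(z)}=\Phi(\bar z)$.

Define $R^b$ by (\ref{R}) with $\Phi^b$ in place of $\Phi$. As a function of
$\zeta$, $\omega^{1/2}$ is real analytic with a simple zero at $\zeta_0$. So $R^b$
is real on the real axis and analytic in $\Delta_6$.
\end{proof}

\subsection{Third transformation and the final estimate}

Let $\chi_1$ be smooth, equal to $0$ in $\Delta_2$ and to $1$ outside $\Delta_3$. Put
\[
 T(\zeta)=\frac1\pi\int_1^{\zeta_0}\frac{\chi_1(\eta)\Im R(\eta)}{\eta-\zeta}\,d\eta .
\]
The values of $R$ on $(\zeta_0,\infty)$ show that $|F(x)|\le C\|R\|x^{\rho+1}$
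for $x\ge b_t+\delta$. By (\ref{ImR}) and (\ref{tail}), the density of $T$ is
therefore at most $Ce^{-cn}(\eta-1)\|R\|$ in modulus. By Cauchy's estimates for
$F$, its derivative is $\bigO(e^{-cn}\|R\|)$ for $\eta\ge1+\delta/2$. Hence
\begin{equation}\label{T}
 |T(\zeta)|\le\frac{Ce^{-cn}}{1+|\zeta|}\,\|R\|,\qquad|\zeta-1|\ge\delta .
\end{equation}
The difference $R-T$ has no jump outside $\Delta_3$. Near its isolated singularity
at $1$ it is bounded by $C_n|\zeta-1|/|\Im\zeta|$. This follows from (\ref{Rends})
and from the same bound for $T(\zeta)-T(1)$. The mean value inequality for the
subharmonic function $|R-T|^{1/2}$, on disks of radius $|\zeta-1|/2$, shows that
$R-T$ is bounded near $1$. So the singularity is removable.

Let $\chi_2$ be smooth, equal to $1$ in $\Delta_4$ and to $0$ outside $\Delta_5$. The function
\[
 \widehat R=\chi_2R^b+(1-\chi_2)(R-T)
\]
is smooth on all of $\{|\zeta|\ge\varrho\}$.

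\begin{proposition}\label{prop:est}
The functions {\rm(\ref{fn})} satisfy {\rm(\ref{apriori})}.
\end{proposition}

\begin{proof}
We have $\varrho^{-1}\le Cn$. So Lemma \ref{lem:airy}, (\ref{dbarn}) and (\ref{T}) give
\[
 \sup_\Omega|\zeta|^{1/2-\ell}|\widehat R-R|\le\frac Cn\|R\|,\qquad
 \sup_{|\zeta|\ge\varrho}|\zeta|^{3/2-\ell}|\dbar\widehat R|
 \le C\Big(e^{-c\Lambda}+\frac1n\Big)\|R\| .
\]
By (\ref{Rends}), Lemma \ref{lem:max} applies to $\zeta^{-\ell}\widehat R$ with
$r=\varrho$. It yields
\[
 \|R\|\le\sup_{\varrho/2\le|\zeta|\le\varrho}|\zeta|^{1/2-\ell}|R|
 +C\Big(e^{-c\Lambda}+\frac1n\Big)\|R\| .
\]
We now fix $\Lambda$ so that the last term is at most $\frac12\|R\|$ for large
$n$. Then $\|R\|$ is at most twice the supremum over the annulus.

For $|z|\le\delta$, the quantities $|\zeta|$ and $|z|^\gamma$ are comparable, and
so are $|\zeta|^{1/2}|R|$ and $|\Phi|$. The annulus is mapped into a region
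$r_1\eps\le|z|\le r_2\eps$, with fixed $r_2>r_1>r_0+y$. For
$r_0\le r\le\delta/\eps$, formulas (\ref{Phi}), (\ref{scale}) and (\ref{lens})
show that $\eps^{\theta\rho}\max_{|z|=r\eps}|\Phi|$ is comparable to $m_n(r)$.
This gives (\ref{apriori}) for $r_2\le r\le\delta/\eps$.
\end{proof}

\section{Proof of Theorems \ref{thm:solv} and \ref{thm:main}}

Take $\ell=0$. By (\ref{K}) and (\ref{fn}),
\[
 f_n(x)=x^{-\alpha}\eps_nK_{n,N}(\eps_nx,\eps_ny_n).
\]
Propositions \ref{prop:est} and \ref{prop:stab} show that the problem (a)--(d) has
a unique solution for the values of $k$ and $s$ at hand. They also show that
$f_n\to f(\,\cdot\,;y,s)$ locally uniformly. This holds for every sequence
$y_n\to y$ in $[0,\infty)$, so the convergence is uniform for bounded $y$. This
proves Theorem \ref{thm:main}.

By Proposition \ref{prop:orders}(2), every $k$ with $k\gamma\notin\mathbb Z$ is
the order of an admissible potential. For $k\ge2$ we can choose $N=N(n)$ so that
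$L$, and hence $s$, takes any prescribed real value. So the preceding paragraph
covers all cases of Theorem \ref{thm:solv}. \qed

\section{Proof of Theorem \ref{thm:pol}}

Propositions \ref{prop:est} and \ref{prop:stab} with $\ell=1$ give, in the same
way, the existence and uniqueness of $E$ and the limit of $p_n$. The statement on
the zeros is part of Proposition \ref{prop:van}.

The substitution $x\mapsto x^\theta$ interchanges $p_n$ with $q_n$, and $V_1$ with
$V_2$. It replaces $(\theta,\alpha+1,\gamma,b)$ by
$(1/\theta,(\alpha+1)/\theta,1-\gamma,b^\theta)$. The new potential is admissible
with the same $k$ and $d$, and it satisfies (\ref{split}) by the second formula in
(\ref{Gloc}). In (\ref{s}), $\eps_n$ becomes $\eps_n^\theta$ and $s$ does not change.
This gives the limit of $q_n$ and proves part (1).

For part (2), note that our limits hold along every sequence $(n,N)$ for which $L$
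exists. A diagonal argument shows that $f$, $E$ and $\widetilde E$ are continuous
in $s$, and that the convergence is uniform for bounded $L$. For given $N$, let
$s_{n,N}$ be the value of $s$ in (\ref{s}) for $L=N^{-1/k}(n-N)$. As long as this is
bounded we have $\eps_n/\eps_N\to1$, so we may use the single scale
$\eps_N=(dN)^{-1/(k\gamma)}$. Now
\begin{equation}\label{telescope}
 K_{n+1,N}(x,y)-K_{n,N}(x,y)=x^\alpha e^{-NV_1(x)}p_n(x)\,e^{-NV_2(y^\theta)}q_n(y^\theta).
\end{equation}
By Heine's formula, $p_n(x)q_n(\eta)$ is a positive multiple of
$\mathbb E\prod_j(x-x_j)\cdot\mathbb E\prod_j(\eta-x_j^\theta)$, with expectations
taken in (\ref{MB}). Thus $p_n(0)q_n(0)>0$. Dividing (\ref{telescope}) by
$x^\alpha$ and summing at $x=y=0$, we see that $\kappa$ is nondecreasing, and that
the positive measures
\[
 \sum_n\eps_N^{\alpha+1}p_n(0)q_n(0)\,\delta_{s_{n,N}}
\]
converge weakly to $d\kappa$ on bounded intervals. Summing (\ref{telescope}) over
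$s_1\le s_{n,N}<s_2$ and using part (1), we obtain (\ref{integral}).

If $\kappa(s_1)=\kappa(s_2)$, then (\ref{integral}) gives
$f(\,\cdot\,;0,s_1)=f(\,\cdot\,;0,s_2)$. But $g+S_0\not\equiv0$ by (d), so Lemma
\ref{lem:lead} gives $\log|f(-x;0,s)|=-P(-x^\gamma)+\bigO(\log x)$ as
$x\to+\infty$. This determines $s$. Hence $\kappa$ is strictly increasing.

For part (3), let $\lambda=s^{-1/\gamma}$, and let $(f,g)$ solve (a)--(d) with
$\lambda y$ in place of $y$. The pair
$(\lambda^{\alpha+1}f(\lambda z),g(\lambda^\theta\xi))$ solves (a)--(d) with the
point $y$ and the polynomial $P(v/s)$. As $s\to+\infty$, this polynomial tends to
$v/\sin\beta$, which is (\ref{P}) for $k=1$. Its phase function is
$2i(s^{-k}z^{k\gamma}+z^\gamma)$, so (\ref{decay}) and (\ref{dbar}) hold with
constants independent of $s>0$. Lemma \ref{lem:max} then gives (\ref{apriori}), with
$\ell=0$ and a fixed large $r_1=r_2$. Proposition \ref{prop:stab} completes the
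proof. \qed

\begin{thebibliography}{99}

\bibitem{Bo} A. Borodin, Biorthogonal ensembles, Nuclear Phys. B 536 (1999), 704--732.

\bibitem{Ch} D. Cheliotis, Triangular random matrices and biorthogonal ensembles,
Statist. Probab. Lett. 134 (2018).

\bibitem{CK1} T. Claeys and A.B.J. Kuijlaars, Universality of the double scaling
limit in random matrix models, Comm. Pure Appl. Math. 59 (2006), 1573--1603.

\bibitem{CK2} T. Claeys and A.B.J. Kuijlaars, Universality in unitary random matrix
ensembles when the soft edge meets the hard edge, Contemp. Math. 458 (2008).

\bibitem{CKV} T. Claeys, A.B.J. Kuijlaars, and M. Vanlessen, Multi-critical unitary
random matrix ensembles and the general Painlev\'e II equation, Ann. of Math. 168
(2008), 601--641; arXiv:math-ph/0508062.

\bibitem{CR} T. Claeys and S. Romano, Biorthogonal ensembles with two-particle
interactions, Nonlinearity 27 (2014), 2419--2444.

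\bibitem{CW} T. Claeys and D. Wang, Random matrices with equispaced external source,
Comm. Math. Phys. 328 (2014), 1023--1077.

\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K.T-R McLaughlin, S. Venakides, and
X. Zhou, Uniform asymptotics for polynomials orthogonal with respect to varying
exponential weights and applications to universality questions in random matrix
theory, Comm. Pure Appl. Math. 52 (1999), 1335--1425.

\bibitem{ESS} P. Eichelsbacher, J. Sommerauer, and M. Stolz, Large deviations for
disordered bosons and multiple orthogonal polynomial ensembles, J. Math. Phys. 52 (2011).

\bibitem{FW} P.J. Forrester and D. Wang, Muttalib--Borodin ensembles in random matrix
theory: realisations and correlation functions, Electron. J. Probab. 22 (2017).

\bibitem{KM} A.B.J. Kuijlaars and L.D. Molag, The local universality of
Muttalib--Borodin biorthogonal ensembles with parameter $\theta=\frac12$,
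arXiv:1810.00741.

\bibitem{MM} K.T-R McLaughlin and P.D. Miller, The $\bar\partial$ steepest descent
method for orthogonal polynomials on the real line with varying weights,
Int. Math. Res. Not. (2008).

\bibitem{Mo} L.D. Molag, The local universality of Muttalib--Borodin ensembles when
the parameter $\theta$ is the reciprocal of an integer, arXiv:2003.11299.

\bibitem{Mu} K.A. Muttalib, Random matrix models with additional interactions,
J. Phys. A 28 (1995), L159--L164.

\bibitem{NS} E.M. Nikishin and V.N. Sorokin, Rational Approximations and
Orthogonality, Amer. Math. Soc., Providence, 1991.

\bibitem{ST} E.B. Saff and V. Totik, Logarithmic Potentials with External Fields,
Springer, Berlin, 1997.

\bibitem{W} D. Wang, Hard edge universality of Muttalib--Borodin ensembles with real
parameter $\theta$, arXiv:2312.14840.

\bibitem{WX} D. Wang and S.-X. Xu, Hard to soft edge transition for the
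Muttalib--Borodin ensembles with integer parameter $\theta$, arXiv:2501.16746.

\bibitem{WZ} D. Wang and L. Zhang, A vector Riemann--Hilbert approach to the
Muttalib--Borodin ensembles, J. Funct. Anal. 282 (2022).

\bibitem{Z} X. Zhou, The Riemann--Hilbert problem and inverse scattering,
SIAM J. Math. Anal. 20 (1989), 966--986.

\end{thebibliography}

\end{document}
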